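\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\M}{\mathbb M}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}
\title[On invariant factors of sums]{On invariant factors of sums of matrices over Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve R.~C.~Thompson's problem of describing the invariant factors of a sum of two matrices with given invariant factors over a principal ideal domain. In every size except $1\times1$, Thompson's divisibility relations and explicit congruences between the determinants are necessary and sufficient. The same criterion holds over every Dedekind domain if the size $2\times 2$ is also excluded. The proof extends $n\times(n-1)$ matrices to square matrices with prescribed determinants. As an application, for $n\ge3$ every $n\times n$ matrix over a Dedekind domain is a difference of two matrices of determinant $1$. This answers a question of V\'amos and Wiegand.
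\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $R$ be a Dedekind domain which is not a field, let $K$ be its field of fractions, and let $U(R)$ be its unit group. By a \textsl{prime} we mean a nonzero prime ideal $\fp$ of $R$. Its local ring is $R_\fp$ and its valuation is $v_\fp$, with $v_\fp(0)=\infty$. We write $\M_{m\times n}(R)$ for the set of $m\times n$ matrices, $\M_n(R)$ when $m=n$, and $\Img(A)$ for the module spanned by the columns of $A$.

Let $A\in\M_{m\times n}(R)$ and $\mu:=\min\{m,n\}$. The \textsl{invariant ideals} $\fa_1\supseteq\cdots\supseteq\fa_\mu$ of $A$ are defined by two rules: $\fa_1\cdots\fa_s$ is generated by the $s\times s$ minors of $A$, and $\fa_s=0$ for $s>\rk A$. Over a principal ideal domain (\textsl{PID}) they are generated by the invariant factors of $A$, i.e., by the diagonal entries of its Smith normal form.

We ask which invariant ideals $A+B$ can have when those of $A$ and $B$ are given. A change of sign does not affect invariant ideals, so we study the symmetric equation $A_1+A_2+A_3=0$. When the letters $h,i,j$ occur together, they denote an arbitrary ordering of $1,2,3$.

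\begin{definition}\label{def1}
A \textsl{datum} of size $m\times n$ consists of three chains of ideals
$$\fa_{i,1}\supseteq\cdots\supseteq\fa_{i,\mu}\qquad(i=1,2,3)$$
and, if $m=n$, of a generator $d_i$ of each product $\fa_{i,1}\cdots\fa_{i,n}$. Zero ideals are allowed. A \textsl{realization} of the datum is a triple of matrices $A_i\in\M_{m\times n}(R)$ with sum $0$ such that $A_i$ has the invariant ideals $\fa_{i,s}$ and, if $m=n$, the determinant $d_i$.
\end{definition}

We put $\fd_{i,s}:=\fa_{i,1}\cdots\fa_{i,s}$ and $\fd_{i,0}:=R$.

\begin{definition}\label{def2}
We consider three conditions on a datum, the last two only for $m=n$.

\medskip\textbf{(D)} We have $\fa_{h,s+t-1}\subseteq\fa_{i,s}+\fa_{j,t}$ for all $h,i,j$ and all $s,t\ge1$ with $s+t-1\le\mu$.

\smallskip\textbf{(C)} For all $h,i,j$ we have $d_i\equiv(-1)^nd_j$ modulo $\fm_{i,h}:=\sum_{t=1}^n\fd_{i,n-t}\,\fd_{h,t}$.

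\smallskip\textbf{(U)} For all $h,i,j$ and each prime $\fp$ with $v_\fp(\fa_{h,1})>v_\fp(\fa_{i,n})$, we have
$$d_j/d_i\equiv(-1)^n \pmod{\fp^fR_\fp},\qquad f:=v_\fp(\fa_{h,1})-v_\fp(\fa_{i,n}).$$
For $f=\infty$ the congruence means equality.
\end{definition}

Our main result is proved in Subsection \ref{S41}.

\begin{theorem}\label{TH1}
Consider a datum of size $m\times n$ with $(m,n)\ne(1,1)$. If $(m,n)=(2,2)$, assume that $R$ is a PID.

If $m\neq n$, then the datum has a realization if and only if it satisfies \textup{(D)}. If $m=n$, then the following statements are equivalent:

\medskip\textbf{(1)} The datum has a realization.

\smallskip\textbf{(2)} The datum satisfies \textup{(D)} and \textup{(C)}.

\smallskip\textbf{(3)} The datum satisfies \textup{(D)} and \textup{(U)}.
\end{theorem}

If only the invariant factors of square matrices are given, the criterion is that (D) holds and that (C) holds for some choice of the generators $d_i$. Over $\mathbb Z$ this is a choice of three signs (see Example \ref{EX1}). Neither restriction on the size can be removed (see Example \ref{EX2}).

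Condition (U) concerns units of factor rings. This leads to the next result, proved in Subsection \ref{S42}.

\begin{corollary}\label{C1}
Let $R$ be a PID and $n\ge2$. The following statements are equivalent:

\medskip\textbf{(1)} Any three chains of length $n$ that satisfy \textup{(D)} are the invariant ideals of three matrices in $\M_n(R)$ with sum $0$.

\smallskip\textbf{(2)} The map $U(R)\to U(R/Rb)$ is onto for all $b\in R$, i.e., $R$ has stable range $1$.
\end{corollary}

Over a Dedekind domain, singular matrices with the same invariant ideals need not be equivalent. So the following theorem, proved in Subsection \ref{S43}, needs an additional argument.

\begin{theorem}\label{TH2}
Let $n\ge3$. Consider a datum of size $n\times n$ that satisfies \textup{(D)} and \textup{(C)} and has $d_1d_2\ne0$. Then every $C\in\M_n(R)$ with invariant ideals $\fa_{3,s}$ and determinant $d_3$ is the third matrix of a realization.
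\end{theorem}

\begin{corollary}\label{C2}
For $n\ge3$, each matrix in $\M_n(R)$ is a difference of two matrices in $SL_n(R)$. In particular, it is a sum of two invertible matrices.
\end{corollary}

\subsection{Earlier work and outline}\label{S11}

For products of matrices over a PID, the possible invariant factors are described by Littlewood--Richardson coefficients (see \cite{kle} and the survey \cite{ful}). For sums, Thompson proved that (D) is necessary \cite{tho1} and treated perturbations of rank one \cite{tho2}. In \cite{tho3} he took up the converse and conjectured that the divisibility relations, together with congruences between the determinants, are sufficient.

Definition \ref{def2} uses our own normalization of such congruences. The moduli matter: Example \ref{EX1} shows that congruences modulo the first invariant factors are too weak. We know of no earlier solution for general $n$, even over $\mathbb Z$. We claim no novelty for the necessity of the conditions, for $2\times2$ matrices over a PID, or for local rings without prescribed determinants. As far as we recall, cases of this kind were studied by Thompson and later by Marques de S\'a and by Caldeira and Queir\'o. None of these results is used below.

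Henriksen \cite{hen} proved that for $n\ge2$ every $n\times n$ matrix over a ring is a sum of three invertible matrices, and that two suffice for diagonal matrices. V\'amos and Wiegand \cite{VW} proved that two suffice over a Dedekind domain of finite class number $c$ when $n\ge2c$. They showed that this can fail for $n=2$ over imaginary quadratic rings, and they asked about the range $3\le n<2c$ (see also \cite{BFT}). Corollary \ref{C2} answers this, with no assumption on the class group.

Our extension step resembles the approach of C\u{a}lug\u{a}reanu, Pop and Vasiu \cite{CPV}. They study the diagonal reduction of a $2\times2$ matrix by extending it to a larger matrix of prescribed determinant. As the determinant is linear in an added row or column, extendability becomes a unimodularity condition (\cite{CPV}, Lem.~1.2 and Thm.~3.2), which they interpret through units of factor rings. Here we extend three matrices at once. The unimodularity condition is replaced by \textsl{wideness} (Definition \ref{def3}), and units appear in condition (U).

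Section \ref{S2} collects local facts and approximation lemmas. Section \ref{S3} constructs wide realizations and extends them. The results above are proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} contain examples and questions.

\section{Terminology and basic lemmas}\label{S2}

\subsection{On exponents}\label{S21}

When a prime $\fp$ is fixed, we put $O:=R_\fp$ and choose a uniformizer $\pi$, with $\pi^\infty:=0$. A bar denotes reduction modulo $\pi$. A datum over $R$ gives a datum over $O$.

The \textsl{exponents} of $X\in\M_{m\times n}(O)$ are the valuations of its invariant ideals. For $k\ge0$, let $\rho_X(k)$ be the number of exponents that are at most $k$. By the Smith normal form, this is the least number of generators of the image of $X$ in $(O/\pi^{k+1})^m$. In particular, it depends only on $X$ modulo $\pi^{k+1}$.

For a datum, let $\rho_i(k)$ be the number of indices $s$ with $v_\fp(\fa_{i,s})\le k$, and put $\rho(k):=(\rho_1(k),\rho_2(k),\rho_3(k))$. Let
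$$\Delta:=\{x\in\mathbb Z^3\mid x_h\le x_i+x_j\text{ for all }h,i,j\},\qquad |x|:=x_1+x_2+x_3.$$

\begin{lemma}\label{L1}
The following properties hold:

\medskip\textbf{(1)} A datum satisfies \textup{(D)} if and only if $\rho(k)\in\Delta$ for all $\fp$ and $k$.

\smallskip\textbf{(2)} Let $e$ exceed all finite exponents of $X$. If $X'\equiv X$ modulo $\pi^e$ and $\rk X'\le\rk X$, then $X'$ and $X$ have the same exponents.

\smallskip\textbf{(3)} If $X,X'\in\M_n(O)$ have the same exponents and the same determinant, then $X'=PXQ$ with $P,Q\in SL_n(O)$.

\smallskip\textbf{(4)} Let $N,N'\subseteq O^m$ be submodules with the same image modulo $\pi^{k+1}$. If $\pi^kO^m\subseteq N$, then $\pi^kO^m\subseteq N'$.
\end{lemma}

\begin{proof}
(1) If the inclusion for $(s,t)$ fails at $\fp$, put $k:=v_\fp(\fa_{h,s+t-1})$. Then $\rho_i(k)\le s-1$, $\rho_j(k)\le t-1$ and $\rho_h(k)\ge s+t-1$, so $\rho(k)\notin\Delta$. Conversely, if $\rho_h(k)>\rho_i(k)+\rho_j(k)$, then the inclusion fails for $s=\rho_i(k)+1$ and $t=\rho_j(k)+1$.

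(2) The functions $\rho_X$ and $\rho_{X'}$ agree below $e$, and the rank condition leaves no room for further finite exponents.

(3) Let $e_1,\ldots,e_n$ be the exponents. Multiplying on both sides by elements of $SL_n(O)$, we bring each matrix to the form $\Diag(\pi^{e_1},\ldots,\pi^{e_{n-1}},u\pi^{e_n})$ with $u\in U(O)$. The last entry is either $0$ or is fixed by the determinant.

(4) Apply Nakayama's lemma to $(\pi^kO^m+N')/N'$.
\end{proof}

\begin{lemma}\label{L2}
For a datum of size $n\times n$ the following properties hold:

\medskip\textbf{(1)} If $A_i$ and $A_h$ have the invariant ideals $\fa_{i,s}$ and $\fa_{h,s}$, then $\det(A_i+A_h)\equiv\det A_i$ modulo $\fm_{i,h}$.

\smallskip\textbf{(2)} Assume \textup{(D)}, and let $\fp$ and $f$ be as in \textup{(U)}. Then $v_\fp(\fa_{i,s})=v_\fp(\fa_{j,s})$ for all $s$, and $v_\fp(\fm_{i,h})=v_\fp(d_i)+f$.
\end{lemma}

\begin{proof}
(1) By multilinearity and Laplace expansion, the difference is a signed sum of products of a minor of $A_i$ of order $n-t$ and a minor of $A_h$ of order $t\ge1$.

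(2) For $k\le v_\fp(\fa_{i,n})$ we have $\rho_h(k)=0$, hence $\rho_i(k)=\rho_j(k)$. This common value reaches $n$, which proves the first assertion. Each $\fa_{h,t}$ has larger valuation than each $\fa_{i,s}$. So the term $t=1$ of $\fm_{i,h}$ has the least valuation, namely $v_\fp(d_i)+f$.
\end{proof}

\subsection{On perturbations of rank one}\label{S22}

For $X\in\M_{m\times n}(O)$, let $\Col(X):=O^m\cap K\Img(X)$, and define $\Row(X)$ in the same way from the rows. Both are direct summands of rank $\rk X$.

\begin{lemma}\label{L3}
Assume that all finite exponents of $X$ are at most $k$. Let $v$ be a column and $w$ a row over $O$, with $\bar v\notin\overline{\Col(X)}$. Put $X':=X\pm\pi^kvw$.

\medskip\textbf{(1)} If $\bar w\notin\overline{\Row(X)}$, then the finite exponents of $X'$ are those of $X$ and one further exponent $k$. Moreover, $\Col(X')=\Col(X)+Ov$ and $\Row(X')=\Row(X)+Ow$.

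\smallskip\textbf{(2)} If $w\in\Row(X)$, then $X'$ has the same exponents as $X$. Moreover, $\Col(X')+Ov=\Col(X)+Ov$ and $\Row(X')=\Row(X)$.
\end{lemma}

\begin{proof}
(1) The Smith normal form gives $X=\sum_s\pi^{e_s}v_sw_s$ for bases $(v_s)$ of $\Col(X)$ and $(w_s)$ of $\Row(X)$. After adjoining $v$ and $w$, both families are still parts of bases of the ambient free modules.

(2) We have $\pi^kw=\xi X$ for some row $\xi$ over $O$. There is a row $\eta$ over $O$ with $\eta X=0$ and $\eta v=1$. Replacing $\xi$ by $\xi-(\xi v)\eta$, we get $\xi v=0$. Then $I_m\pm v\xi$ is invertible and $X'=(I_m\pm v\xi)X$. All assertions follow from this.
\end{proof}

\subsection{On approximation}\label{S23}

For a finite set $S$ of primes, let
$$D_S:=\{x\in K\mid v_\fq(x)\ge0\text{ for all }\fq\notin S\}.$$
A subset of $Y\subseteq K^N$ is \textsl{$S$-dense} in $Y$ if, for every family $(y_\fp)_{\fp\in S}$ in $Y$, it has points that are arbitrarily $\fp$-adically close to $y_\fp$ for all $\fp\in S$ at once. By the approximation theorem for Dedekind domains, $D_S$ is $S$-dense in $K$. This stays true if we prescribe residues modulo finitely many primes outside $S$. The phrase ``for all large $S$'' means for all finite $S$ containing some fixed finite set.

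\begin{lemma}\label{L4}
Let $G\subseteq SL_n(K)$ be generated by all elementary matrices whose off-diagonal entry is in a given set of positions (e.g., $G=SL_n(K)$). Then $G\cap SL_n(D_S)$ is $S$-dense in $G$.
\end{lemma}

\begin{proof}
By inserting identity factors, we write finitely many given elements of $G$ as products of elementary matrices with the same sequence of positions. We then approximate the entries of the factors.
\end{proof}

The next lemma is well known over number fields (see, e.g., \cite{CX}).

\begin{lemma}\label{L5}
Let $N\ge2$. Assume that the common zeros of $F_1,\ldots,F_t\in K[x_1,\ldots,x_N]$ over an algebraic closure of $K$ form a set that is empty or has codimension at least $2$. Then for all large $S$, the points $x\in D_S^N$ such that the values $F_1(x),\ldots,F_t(x)$ generate the unit ideal of $D_S$ are $S$-dense in $K^N$.
\end{lemma}

\begin{proof}
The field $K$ is infinite. So after a linear change of variables, the ideal $(F_1,\ldots,F_t)$ contains a polynomial $F$ that is monic in $x_N$. By the assumption on the codimension, it also contains a nonzero $G\in K[x_1,\ldots,x_{N-1}]$.

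Take $S$ so large that the change of variables, its inverse, the $F_s$, and expressions of $F$ and $G$ in terms of the $F_s$ are defined over $D_S$. Require also that $S$ contains the primes dividing the differences of $1+\deg F$ fixed distinct elements of $R$. Then the residue fields outside $S$ have more than $\deg F$ elements.

Choose $x'\in D_S^{N-1}$ close to the given points and with $G(x')\ne0$. Only finitely many $\fq\notin S$ divide $G(x')$. For each of them there is a residue class on which $F(x',\cdot)$ is nonzero modulo $\fq$. Choose $x_N\in D_S$ in these classes and close to the given last coordinates. Then $G(x')$ and $F(x',x_N)$ generate $D_S$.
\end{proof}

Lemma \ref{L5} applies to finitely many such conditions at once, by multiplying the ideals. We use it for rank conditions: for $1\le b\le a$, the $a\times b$ matrices of rank less than $b$ have codimension $a-b+1$.

\section{Criteria for extending $n\times(n-1)$ matrices}\label{S3}

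\begin{definition}\label{def3}
A realization $(A_1,A_2,A_3)$ of a datum of size $(r+1)\times r$ is \textsl{wide at $\fp$} if, over $O=R_\fp$, we have
$$\pi^kO^{r+1}\subseteq\Img(A_1)+\Img(A_2)+\Img(A_3)\quad\text{for every $k$ with }|\rho(k)|>2r.$$
It is \textsl{wide} if it is wide at all primes.
\end{definition}

\subsection{Wide realizations over discrete valuation rings}\label{S31}

\begin{proposition}\label{PR1}
Over $O$, each datum of size $(r+1)\times r$ that satisfies \textup{(D)} has a wide realization.
\end{proposition}

\begin{proof}
We start with $X_1=X_2=X_3=0$ and add the exponents in increasing order, keeping the sum equal to $0$. Let $x:=(\rk X_1,\rk X_2,\rk X_3)$. During stage $k\ge0$ we move $x$ from $\rho(k-1)$ to $\rho(k)$, where $\rho(-1):=0$, by adding exponents equal to $k$.

If at least two coordinates of $x$ are below their targets, we raise two of them by $1$; this is a \textsl{double step}. If only one is below its target, we raise it by $1$; this is a \textsl{single step}. In both cases $x$ stays in $\Delta$. For double steps this holds because $\Delta$ is closed under addition and contains the permutations of $(1,1,0)$. For single steps it holds by convexity.

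Put
$$\mathcal C:=\sum_{i=1}^3\overline{\Col(X_i)},\qquad\mathcal R:=\sum_{i=1}^3\overline{\Row(X_i)},$$
and let $\gamma\le r+1$ and $\omega\le r$ be their dimensions. We maintain the following condition, which holds at the start:
\begin{equation}\label{EQ1}
\gamma=r+1,\qquad\text{or}\qquad\gamma\ge\omega\ \text{ and }\ \gamma+\omega\ge|x|.
\end{equation}

Each step adds a matrix $\pi^kvw$ to one of the $X_i$ and subtracts it from another. In each case Lemma \ref{L3} will show that $\mathcal C$ is enlarged exactly by $\bar v$ and $\mathcal R$ exactly by $\bar w$. To choose $v$ and $w$, we use that a vector space is never the union of two proper subspaces. Note that each $\overline{\Col(X_i)}$ is proper, as $x_i\le r$.

\smallskip\textsl{A double step, say for the indices $1$ and $2$.} Here $x_1,x_2<r$. Choose $\bar v$ outside $\overline{\Col(X_1)}\cup\overline{\Col(X_2)}$, and outside $\mathcal C$ if $\gamma\le r$. Choose $\bar w$ outside $\overline{\Row(X_1)}\cup\overline{\Row(X_2)}$, and outside $\mathcal R$ if $\omega<r$. Add $\pi^kvw$ to $X_1$ and subtract it from $X_2$. Lemma \ref{L3}(1) applies to both matrices. If $\gamma\ge r$ before the step, then $\gamma=r+1$ after it. Otherwise $\omega\le\gamma<r$, and both dimensions increase by $1$. So (\ref{EQ1}) is preserved.

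\smallskip\textsl{A single step, say for the index $1$.} Here $x_1<r$ and $x_1<x_2+x_3$. There are two cases.

Assume that $\omega>x_1$. Then there are $j\ne1$ and $w\in\Row(X_j)$ with $\bar w\notin\overline{\Row(X_1)}$. Choose $\bar v$ outside $\overline{\Col(X_1)}\cup\overline{\Col(X_j)}$, and outside $\mathcal C$ if $\gamma\le r$. Add $\pi^kvw$ to $X_1$ and subtract it from $X_j$. Lemma \ref{L3}(1) applies to $X_1$ and Lemma \ref{L3}(2) applies to $X_j$. Now $\omega$ is unchanged, and $\gamma$ increases by $1$ unless it is already $r+1$. So (\ref{EQ1}) is preserved.

Assume that $\omega=x_1$. Then $\omega<r$, and (\ref{EQ1}) gives $\gamma>x_1$. So there are $j\ne1$ and $v\in\Col(X_j)$ with $\bar v\notin\overline{\Col(X_1)}$. Choose $\bar w\notin\mathcal R$, add $\pi^kvw$ to $X_1$, and subtract it from $X_j$. Lemma \ref{L3}(1) applies to $X_1$ and the transpose of Lemma \ref{L3}(2) applies to $X_j$. Now $\gamma$ is unchanged, and $\omega$ becomes $x_1+1\le\gamma$. So (\ref{EQ1}) is preserved.

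\smallskip
After finitely many steps we have a realization. Let $|\rho(k)|>2r$. At the end of stage $k$, condition (\ref{EQ1}) forces $\gamma=r+1$. At that moment $\sum_i\Col(X_i)=O^{r+1}$ and all finite exponents are at most $k$, so $\pi^kO^{r+1}\subseteq\sum_i\Img(X_i)$. Later steps do not change the matrices modulo $\pi^{k+1}$. Hence this inclusion persists, by Lemma \ref{L1}(4).
\end{proof}

\subsection{Wide realizations over Dedekind domains}\label{S32}

\begin{proposition}\label{PR2}
Consider a datum of size $(r+1)\times r$ that satisfies \textup{(D)} and has $\fa_{1,r}\ne0$. Then the following properties hold:

\medskip\textbf{(1)} The datum has a realization.

\smallskip\textbf{(2)} If $r\ge2$ or if $R$ is a PID, then it has a wide realization.
\end{proposition}

\begin{proof}
Let $r_i$ be the number of nonzero ideals in the $i$th chain. Then $r_1=r$, and $(r_1,r_2,r_3)\in\Delta$ by Lemma \ref{L1}(1). So $\delta:=r_2+r_3-r$ satisfies $0\le\delta\le r$.

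Write an $(r+1)\times(r+\delta)$ matrix as $T=(T_1|T_2|T_3|T_4)$, with blocks of $r-r_2$, $r-r_3$, $\delta$ and $\delta$ columns. Define
$$X_1(T):=(T_1|T_2|T_3),\quad X_2(T):=(0|-T_2|T_4),\quad X_3(T):=(-T_1|0|-T_3-T_4).$$
These matrices have sum $0$, their images add up to $\Img(T)$, and $\rk X_i(T)\le r_i$.

Over a field, call $T$ \textsl{good} if $\rk X_i(T)=r_i$ for all $i$. Call it \textsl{very good} if moreover $\delta=0$ or $\rk T=r+1$. The $r_i$ columns of $X_i(T)$ that are not identically zero are independent linear combinations of the columns of $T$. As $r_i\le r$, the matrices that are not good have codimension at least $2$. For $\delta\ge1$, the matrices $T$ of rank less than $r+1$ have codimension $\delta$. So if $\delta\ne1$, the matrices that are not very good also have codimension at least $2$.

Choose $S$ large enough for Lemma \ref{L5} to apply to these conditions, and containing all primes that divide a nonzero $\fa_{i,s}$. For $\fp\in S$, let $(A_{i,\fp})_i$ be a wide realization over $R_\fp$, given by Proposition \ref{PR1}. The kernels of $A_{2,\fp}$ and $A_{3,\fp}$ in $K^r$ meet trivially, because $A_{1,\fp}$ is injective. So there is $Q_\fp\in SL_r(K)$ whose first $r-r_2$ columns span the first kernel and whose next $r-r_3$ columns span the second. Then there is a unique matrix $T_\fp$ over $K$ with
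$$A_{i,\fp}Q_\fp=X_i(T_\fp)\qquad(i=1,2,3).$$

We claim that, for suitable such choices, there are matrices $T$ over $D_S$ that are arbitrarily close to all the $T_\fp$ and are good modulo every $\fq\notin S$. In the situation of (2), we claim the same with very good in place of good. Lemma \ref{L5} proves this, except for (2) with $\delta=1$.

In that case $T$ is square, and it is very good if it is invertible. Each $T_\fp$ is nonsingular by wideness, since $r_1+r_2+r_3>2r$.

If $r\ge2$, put $s:=\det T_\fp$, and multiply the first column of $Q_\fp$ by $s$ and its last column by $s^{-1}$. This multiplies one column of $T_\fp$ by $s$ and two columns by $s^{-1}$. So we can assume that $\det T_\fp=1$, and Lemma \ref{L4} gives $T\in SL_{r+1}(D_S)$.

If $r=1$ and $R$ is a PID, choose $s\in U(D_S)$ with $v_\fp(s)=v_\fp(\det T_\fp)$ for all $\fp\in S$. After multiplying the first rows of the three $A_{i,\fp}$ by a common unit of $R_\fp$, we have $\det T_\fp=s$. Lemma \ref{L4} then gives $T\in SL_2(D_S)\Diag(s,1)$. This proves the claim.

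By Lemma \ref{L4}, choose $Q\in SL_r(D_S)$ close to all the $Q_\fp$, and put $A_i:=X_i(T)Q^{-1}$. These matrices have sum $0$, and $\rk A_i\le r_i$.

At $\fp\in S$, the matrix $A_i$ is close to $A_{i,\fp}$. So it is integral, and by Lemma \ref{L1}(2) and (4) the triple has the required exponents and is wide at $\fp$.

At $\fq\notin S$, the matrix $A_i$ is integral and has rank $r_i$ modulo $\fq$. So its finite exponents are $r_i$ zeros, as required. Here $|\rho(k)|=2r+\delta$ for all $k$, so the triple is wide at $\fq$ if $T$ is very good modulo $\fq$.
\end{proof}

\subsection{The last columns}\label{S33}

The \textsl{truncation} of a datum of size $n\times n$ is the datum of size $n\times(n-1)$ obtained by deleting the $\fa_{i,n}$ and the $d_i$. It inherits (D), and its counting functions are $\min\{\rho_i(k),n-1\}$.

\begin{proposition}\label{PR3}
Let $n\ge2$. Consider a datum of size $n\times n$ that satisfies \textup{(D)} and \textup{(U)} and has some $d_i\ne0$. Then each wide realization $(A_i')_i$ of its truncation extends to a realization $\bigl((A_i'|c_i)\bigr)_i$ of the datum.
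\end{proposition}

\begin{proof}
Let $\lambda_i$ be the row with $\lambda_ic=\det(A_i'|c)$ for all columns $c$. Its entries generate $\fd_{i,n-1}$, and $\lambda_iA_i'=0$. Put $N_i:=\Img(A_i')+\fa_{i,n}R^n$.

If $c_i\in N_i$ and $\lambda_ic_i=d_i$, then $(A_i'|c_i)$ has the required invariant ideals. Indeed, over $O$ we can bring $A_i'$ to Smith normal form. Column operations then clear the first $n-1$ entries of $c_i$ and leave a last entry in $\fa_{i,n}O$. If $\fa_{i,n}\ne0$, the value of the determinant shows that this entry generates $\fa_{i,n}O$.

It therefore suffices to solve
\begin{equation}\label{EQ2}
c_1+c_2+c_3=0,\qquad\lambda_ic_i=d_i,\qquad c_i\in N_i\quad(i=1,2,3).
\end{equation}
This asks that $(0,d_1,d_2,d_3)$ lie in the image of an $R$-linear map $N_1\oplus N_2\oplus N_3\to R^n\oplus R^3$. So it suffices to solve (\ref{EQ2}) over $O=R_\fp$ for each prime $\fp$.

Put $\ell:=\min_iv_\fp(\fa_{i,n})<\infty$, and number the chains so that $\ell=v_\fp(\fa_{1,n})$. Then $\rho_2(\ell)+\rho_3(\ell)\ge\rho_1(\ell)=n$. As $d_i\in\fd_{i,n-1}\fa_{i,n}$, there are columns
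$$c_i^0\in\fa_{i,n}O^n\subseteq\pi^\ell O^n\quad\text{with}\quad\lambda_ic_i^0=d_i.$$

\smallskip\textsl{Case 1: $\rho_2(\ell)$ and $\rho_3(\ell)$ are positive.} Then
$$\min\{\rho_2(\ell),n-1\}+\min\{\rho_3(\ell),n-1\}\ge n.$$
So the counting functions of the truncation have sum at least $2n-1$ at $\ell$. By wideness, $\sum_ic_i^0=\sum_iA_i'y_i$ with $y_i\in O^{n-1}$. The columns $c_i:=c_i^0-A_i'y_i$ solve (\ref{EQ2}).

\smallskip\textsl{Case 2: one of them, say $\rho_3(\ell)$, is zero.} Then $e:=v_\fp(\fa_{3,1})>\ell$. By Lemma \ref{L2}(2), the first two chains agree at $\fp$, and $\fm_{1,3}O=\pi^\nu O$ with $\nu:=v_\fp(d_1)+e-\ell$. For $y\in O^{n-1}$ put
$$c_1:=c_1^0,\qquad c_3:=c_3^0+A_3'y,\qquad c_2:=-c_1-c_3.$$
Then $c_2\in\pi^\ell O^n=\fa_{2,n}O^n$. So all conditions in (\ref{EQ2}) hold, except possibly $\lambda_2c_2=d_2$.

For $y=0$, Lemma \ref{L2}(1) and (U) give
$$\lambda_2c_2=(-1)^n\det\bigl((A_1'|c_1)+(A_3'|c_3)\bigr)\equiv(-1)^nd_1\equiv d_2\pmod{\pi^\nu}.$$
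If $e=\infty$, this is an equality. If $e<\infty$, the counting functions of the truncation have sum at least $2n-1$ at $e$. Wideness and $A_1'=-A_2'-A_3'$ then give $\pi^eO^n\subseteq\Img(A_2')+\Img(A_3')$. Applying $\lambda_2$, we obtain
$$\lambda_2\Img(A_3')\supseteq\pi^e\fd_{2,n-1}O=\pi^\nu O.$$
Hence $y$ can be chosen so that $\lambda_2c_2=d_2$.
\end{proof}

\section{Proofs of the main results}\label{S4}

\subsection{Proof of Theorem \ref{TH1}}\label{S41}

Let $(A_i)_i$ be a realization. Modulo $\pi^{k+1}$, the image of $A_h$ lies in the sum of the images of $A_i$ and $A_j$. Over a discrete valuation ring, a submodule of a module with $t$ generators can be generated by $t$ elements. Thus $\rho(k)\in\Delta$, and (D) holds by Lemma \ref{L1}(1). If $m=n$, then (C) holds by Lemma \ref{L2}(1), which proves $(1)\Rightarrow(2)$. Lemma \ref{L2}(2) gives $(2)\Rightarrow(3)$.

Conversely, assume (D), and also (U) if $m=n$. Let $r$ be the largest number of nonzero ideals in one chain. The case $r=0$ is trivial, so we can assume that $r\ge1$ and $\fa_{1,r}\ne0$.

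Assume that $r<\max\{m,n\}$. After transposing, we can assume that $m\ge r+1$. By Proposition \ref{PR2}(1), the first $r$ ideals of the three chains are realized by $(r+1)\times r$ matrices. We add zero rows and columns to reach the size $m\times n$. If $m=n$, then all the determinants and all the $d_i$ are $0$.

Otherwise $m=n=r$ and $d_1\ne0$. By hypothesis, $n-1\ge2$ or $R$ is a PID. So the truncation has a wide realization by Proposition \ref{PR2}(2), and Proposition \ref{PR3} extends it. \qed

\subsection{Proof of Corollary \ref{C1}}\label{S42}

Assume (1), and let $b$ and $x$ be nonzero and coprime. The chains generated by $(1,\ldots,1)$, $(1,\ldots,1,x)$ and $(b,\ldots,b)$ satisfy (D), as two coordinates of $\rho(k)$ always equal $n$. The resulting matrices satisfy $A_2\equiv-A_1$ modulo $b$. Taking determinants shows that $x$ is congruent to a unit modulo $b$. This proves (2).

Assume (2), and consider three chains that satisfy (D). If one chain is zero, then the other two coincide, and we use a triple of the form $(A,-A,0)$.

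Otherwise choose any generators $d_i$. Each prime $\fp$ that occurs in (U) divides some $\fa_{h,1}\ne0$, so there are finitely many. By Lemma \ref{L2}(2), at such a prime the chains $i$ and $j$ agree. Hence $h$ is determined by $\fp$, the quotient $d_j/d_i$ is a unit of $R_\fp$, and the congruences for $(i,j)$ and $(j,i)$ are equivalent. Fix one of these two orderings for each $\fp$.

By (2) and the Chinese remainder theorem, there are $u_1,u_2,u_3\in U(R)$ such that at each of these primes $u_i\equiv1$ and $u_j\equiv(-1)^nd_i/d_j$ modulo $\fp^fR_\fp$. The generators $u_1d_1$, $u_2d_2$, $u_3d_3$ satisfy (U), so Theorem \ref{TH1} gives (1). \qed

\subsection{Proof of Theorem \ref{TH2}}\label{S43}

We need one more approximation result.

\begin{proposition}\label{PR4}
Let $n\ge3$, let $C\in\M_n(K)$ be singular and nonzero, and let $d,d'\in K$ be nonzero. Put
$$Y:=\{X\in\M_n(K)\mid\det X=d,\ \det(X+C)=d'\}.$$
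Then $Y\cap\M_n(D_S)$ is $S$-dense in $Y$ for all large $S$.
\end{proposition}

\begin{proof}
We can assume that $Y\neq\emptyset$. As $S$ may be enlarged, we can multiply on both sides by elements of $SL_n(K)$. So we can assume that $C=\Diag(I_z,0)$ with $1\le z<n$, and that $d,d'\in D_S$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard columns.

\smallskip\textsl{Case 1: $z=1$.} Let $G$ be the stabilizer of $\varepsilon_1$ in $SL_n(K)$, and let $G^T$ be its transpose. The group $G$ is generated by the elementary matrices that fix $\varepsilon_1$, so Lemma \ref{L4} applies to $G$ and $G^T$. Fix $X_0\in Y$ and take $S$ so large that $X_0\in\M_n(D_S)$. It suffices to show that $Y=GX_0G^T$.

We have $PCQ=C$ for $P\in G$ and $Q\in G^T$, which gives one inclusion. Let $X\in Y$. As $d'=d(1+\varepsilon_1^TX^{-1}\varepsilon_1)$, the nonzero columns $X^{-1}\varepsilon_1$ and $X_0^{-1}\varepsilon_1$ have the same first entry. The group $G^T$ is transitive on the nonzero columns with a given first entry; when this entry is $0$, we use $n-1\ge2$. Choose $Q\in G^T$ with $QX^{-1}\varepsilon_1=X_0^{-1}\varepsilon_1$. Then $P:=XQ^{-1}X_0^{-1}$ lies in $G$, and $X=PX_0Q$.

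\smallskip\textsl{Case 2: $z\ge2$.} Write $X=(X'|c)$ and $C=(C'|0)$. The equations of $Y$ are
\begin{equation}\label{EQ3}
\Lambda(X')\,c=(d,d')^T,
\end{equation}
where the two rows of $\Lambda(X')$ are the linear forms $\det(X'|\cdot)$ and $\det(X'+C'|\cdot)$.

Suppose that $\rk\Lambda(X')<2$. Then $X'$ or $X'+C'$ has rank less than $n-1$, or the columns of both span the same hyperplane. In the last case the hyperplane contains $\varepsilon_1,\ldots,\varepsilon_z$, so the last $n-z$ rows of $X'$ are dependent. These three conditions have codimensions $2$, $2$ and $z$. So Lemma \ref{L5} applies to the $2\times2$ minors of $\Lambda(X')$, and we choose $S$ accordingly.

Let points $X_\fp=(X_\fp'|c_\fp)\in Y$ be given for $\fp\in S$. We first arrange that $\rk\Lambda(X'_\fp)=2$. For $X\in Y$, the first row of $\Lambda(X')$ is $d\varepsilon_n^TX^{-1}$. So the rank is $2$ if the last row of $X^{-1}C$ is nonzero. If that row is zero, then the $s$th row is nonzero for some $s<n$. We then replace $X$ by $X(I_n+t\varepsilon_n\varepsilon_s^T)$ with $t\ne0$ small. This matrix lies in $Y$ because $C\varepsilon_n=0$, and it has the required property.

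By Lemma \ref{L5}, choose $X'$ over $D_S$ close to all the $X_\fp'$ such that the $2\times2$ minors of $\Lambda(X')$ generate $D_S$. Then $\Lambda(X')$ has a right inverse $\Gamma$ over $D_S$. As $\rk\Lambda(X'_\fp)=2$, Cramer's rule shows that (\ref{EQ3}) has a solution $\tilde c_\fp\in K^n$ that is $\fp$-adically close to $c_\fp$. Choose $c_0\in D_S^n$ close enough to all the $\tilde c_\fp$, and put
$$c:=c_0+\Gamma\bigl((d,d')^T-\Lambda(X')c_0\bigr).$$
Then $(X'|c)$ lies in $Y\cap\M_n(D_S)$ and is close to all the $X_\fp$.
\end{proof}

We now prove Theorem \ref{TH2}. Theorem \ref{TH1} gives a realization $(A_1,A_2,A_3)$, and we can assume that $C\ne0$. By Lemma \ref{L1}(3), for each prime $\fp$ we have $C=P_\fp A_3Q_\fp$ with $P_\fp,Q_\fp\in SL_n(R_\fp)$.

Assume that $d_3\ne0$, and let $S$ be the set of primes dividing $d_3$. By Lemma \ref{L4}, choose $Q\in SL_n(D_S)$ close to $Q_\fp$ for all $\fp\in S$. Then $P:=C(A_3Q)^{-1}$ lies in $SL_n(D_S)$ and is close to $P_\fp$ for $\fp\in S$. So $P,Q\in SL_n(R)$, and $(PA_iQ)_i$ is the required realization.

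Assume that $d_3=0$. Apply Proposition \ref{PR4} with $d:=d_1$, with $d':=(-1)^nd_2$, and with a large $S$ that contains the primes dividing $d_1d_2$. The matrices $P_\fp A_1Q_\fp$ lie in $Y$. So there is $X\in Y\cap\M_n(D_S)$ close to them for all $\fp\in S$, and then $X\in\M_n(R)$. The matrices $X$ and $-X-C$ have the determinants $d_1$ and $d_2$. They have the required exponents at the primes in $S$ by Lemma \ref{L1}(2), and they are invertible at all other primes. Hence $(X,-X-C,C)$ is a realization. \qed

\subsection{Proof of Corollary \ref{C2}}\label{S44}

Let $C\in\M_n(R)$. Take the third chain and $d_3$ from $C$. Put $\fa_{1,s}=\fa_{2,s}:=R$ for all $s$, $d_1:=1$ and $d_2:=(-1)^n$.

Condition (D) holds, as $\rho_1(k)=\rho_2(k)=n$ at all primes. Condition (C) holds, as $\fm_{i,h}=R$ for $h\ne3$ and $d_1=(-1)^nd_2$. By Theorem \ref{TH2} we have $C=(-A_2)-A_1$ with $\det(-A_2)=\det A_1=1$. \qed

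\section{Explicit examples}\label{S5}

\begin{example}\label{EX1}
Let $A$ and $B$ range over the matrices in $\M_3(\mathbb Z)$ with invariant factors $(1,5,5)$ and $(25,25,25)$, respectively. We list the possible invariant factors of $A+B$.

Condition (D) says that their exponents at $5$ are $0,1,1$, and it imposes nothing at other primes. So they are $(x,5y,5z)$ with positive integers $x\mid y\mid z$ prime to $5$. Condition (U) concerns only $5$ and the primes dividing $x$. It holds for some choice of the three signs exactly when
$$xyz\equiv\pm1\pmod5\qquad\text{and}\qquad x\mid624\ \text{ or }\ x\mid626.$$
By Theorem \ref{TH1}, these are precisely the triples that occur.

In particular, $(1,5,10)$ does not occur. Yet it satisfies (D) and all the weaker congruences $d_i\equiv-d_j$ modulo $\fa_{h,1}$.
\end{example}

\begin{example}\label{EX2}
Over $\mathbb Z$, the datum of size $1\times1$ with $d_1=d_2=d_3=1$ satisfies (D) and (C) but has no realization.

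For the size $2\times2$, let $R:=\mathbb Z[\sqrt{-5}]$. Its class group has order $2$, and the ideal $\fp:=(2,1+\sqrt{-5})$ is not principal. The chains $(R,R)$, $(R,R)$, $(\fp,0)$ with $(d_1,d_2,d_3):=(1,1,0)$ satisfy (D) and (C).

Suppose that $(A_i)_i$ is a realization, and put $N:=A_1^{-1}A_3$. Then $\det N=0$ and $\det(I_2+N)=1$, so $N$ is nilpotent. Hence
$$N=t\begin{bmatrix}-uv&u^2\\-v^2&uv\end{bmatrix}\quad\text{with }t,u,v\in K.$$
Its entries generate $t(Ru+Rv)^2$, which is principal. But they also generate $\fp$, a contradiction. The same argument shows that Corollary \ref{C2} fails for $n=2$.
\end{example}

\section{Open problems}\label{S6}

\noindent\textbf{OP1.} Which class group conditions must be added to (D) and (C) for $2\times2$ matrices over an arbitrary Dedekind domain?

\smallskip\noindent\textbf{OP2.} Describe the triples of equivalence classes over a Dedekind domain that contain matrices with sum $0$, when at least two of the classes are singular.

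\smallskip\noindent\textbf{OP3.} Is the equivalence $(1)\Leftrightarrow(2)$ of Theorem \ref{TH1} valid over all elementary divisor domains? Is it valid over all B\'ezout domains, which form a strictly larger class by \cite{HM}?

\end{document}
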